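\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ann}{Ann}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmAp}{Theorem A$'$}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]

\title{Constant maps and the Borel cohomology of free iterated loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Levy and Wu that describes the mod $2$ cohomology of $Z^{S^n}_{h\SO(n+1)}$ for a mod $2$ generalized Eilenberg--Mac Lane space $Z$. Instead of constructing permanent cycles, we rule out higher differentials by restricting to $\SO(n)$ and to the constant maps. The result extends to the unit sphere of any real representation of dimension at least $2$.
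\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $H^*$ for cohomology with $\FF_2$ coefficients and $K_m$ for $K(\FF_2,m)$. By a GEM we mean a space equivalent to a product of spaces $K_m$, $m\geq 0$, in which each $m$ occurs finitely often.

For a GEM $Z$, the Borel cohomology of the free loop space $Z^{S^1}$ was determined by B\"okstedt and Ottosen \cite{BO99}. Levy and Wu \cite{LW26} treated $Z^{S^n}$ for all $n\geq 1$, and our purpose is to simplify the proof of their main theorem. Its statement uses Lannes' division functor $L_n=(-:H^*(S^n))$ on unstable algebras, and a natural derivation $d$ of $L_n(A)$ of degree $-n$. Both are recalled in Section~\ref{sec:algebra}.

\begin{thmA}[Levy--Wu]
For $n\geq 1$ and $Z$ a GEM, the algebra $H^*(Z^{S^n}_{h\SO(n+1)})$ carries a multiplicative filtration, natural in $Z$, with a natural isomorphism of algebras
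\[
\gr H^*(Z^{S^n}_{h\SO(n+1)})\cong H\bigl(L_n(H^*(Z))\otimes H^*(B\SO(n+1)),\,D\bigr),
\]
where $D(x\otimes \mu)=dx\otimes w_{n+1}\mu$.
\end{thmA}

As in \cite{LW26}, the filtration is the Serre filtration for
\[
Z^{S^n}\xrightarrow{\ q\ } Z^{S^n}_{h\SO(n+1)}\longrightarrow B\SO(n+1),
\]
and $D$ is the differential $d_{n+1}$. The difficulty is to exclude later differentials. Levy and Wu do so by constructing a cohomology class for each algebra generator of $E_{n+2}$. They evaluate $\Or(n)$-equivariantly at two antipodal points, pull back a total power operation, and push forward along an $\mathbb{RP}^n$-bundle. They then identify the resulting classes with the help of coinduced spaces and the cohomology of the rotation groups. This takes up most of \cite[Sections 3 and 4]{LW26}.

We replace that construction by a comparison along the two equivariant maps
\[
Z^{S^n}\times S^n\xrightarrow{\ p\ } Z^{S^n}\xleftarrow{\ c\ } Z,
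\]
the projection and the inclusion of the constant maps. The spectral sequences of the outer spaces have no differentials after $d_{n+1}$. A class in $E_{n+2}$ killed by $p^*$ is divisible by $w_{n+1}$. If it is also killed by $c^*$, then it is zero, because \emph{a $d$-cycle that vanishes on the constant maps is a $d$-boundary}. So a later differential has nothing to hit.

The operations that \cite{LW26} use to prove Theorem A now come out as a consequence of it.

\begin{thmB}[Levy--Wu]
Fix $n\geq 1$. There are operations
\[
\delta\colon H^j(Z)\to H^{j-n}(Z^{S^n}_{h\SO(n+1)}),\qquad
\phi_i\colon H^j(Z)\to H^{2j-i}(Z^{S^n}_{h\SO(n+1)})\quad(0\leq i\leq n),
\]
natural in the space $Z$, with the following properties when $Z$ is a GEM. In $H^*(Z^{S^n})\cong L_n(H^*(Z))$ we have
\[
q^*\delta(a)=da,\qquad q^*\phi_i(a)=\Sq_ia\quad (i<n),\qquad q^*\phi_n(a)=\Sq_na+a\,da.
\]
The algebra $H^*(Z^{S^n}_{h\SO(n+1)})$ is generated by $w_2,\dots,w_{n+1}$ and the classes $\delta(a)$ and $\phi_i(a)$.
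\end{thmB}

Our $\phi_i$ involve a choice in the universal case, and need not equal the particular operations of \cite{LW26}. That paper also proves relations among its operations, and presents the right side of Theorem A by generators and relations. We do not revisit these further results.

Levy and Wu ask which other representation spheres can be handled \cite[Question 1.3]{LW26}. At the level of associated graded algebras, a short extra argument covers all connected ones.

\begin{thmAp}
Let $G$ be a compact Lie group and $V$ an orthogonal representation of dimension $n+1\geq2$, with unit sphere $S(V)$. Theorem A holds for $H^*(Z^{S(V)}_{hG})$, with $BG$ in place of $B\SO(n+1)$ and $w_{n+1}(V)$ in place of $w_{n+1}$.
\end{thmAp}

Several ingredients are taken from \cite{LW26}, though we prove them here. These are the choice of polynomial generators in Lemma~\ref{lem:key} (their Proposition 5.3), the class $\delta(a)$ (their Definition 4.3), and the use of $Z^{S^n}\times S^n$ to find $d_{n+1}$ (their Proposition 5.1). What we add is Lemma~\ref{lem:key}(1) and the detection argument built on it. That argument has a classical counterpart for $S^0$: the cohomology of $(Z^2)_{hC_2}$ is detected on $Z^2$ and on the diagonal $Z\times BC_2$ \cite[Section 3]{Qui71}. Apart from standard properties of the Serre spectral sequence and the Gysin sequence, the only computations we quote are those of $H^*(K_m)$, $H^*(B\SO(n+1))$ and $H^*(B\Or(n+1))$.

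\subsection*{Outline of the paper}

Section~\ref{sec:algebra} describes $H^*(Z^{S^n})$ and the cohomology of its derivation $d$.

Section~\ref{sec:ss} determines the spectral sequence and proves Theorems A and B.

Section~\ref{sec:reps}, which the earlier sections do not depend on, proves Theorem A$'$.

\subsection*{Notation}
\begin{enumerate}
\item We fix $n\geq 1$ and write $H^*(S^n)=\FF_2[y]/(y^2)$. Elements of $A\otimes H^*(S^n)$ are written $a+by$.
\item We abbreviate $Z^{S^n}$ to $X$, and $\ev\colon X\times S^n\to Z$ is evaluation. Spaces are taken up to weak equivalence.
\item Unstable algebras are over the mod $2$ Steenrod algebra, and $\Sq_ia=\Sq^{|a|-i}a$. Thus $\Sq_0a=a^2$, and $\Sq_ia=0$ for $i<0$.
\item The fundamental class of $K_m$ is $\iota$. For $m<0$, $K_m$ is a point.
\end{enumerate}

\section{Cohomology of the free iterated loop space}\label{sec:algebra}

No group action appears in this section. After recalling $L_n$ and $d$, we show that the cohomology of $d$ is detected on the constant maps.

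We use Serre's theorem \cite{Ser53} in the following form. The algebra $H^*(K_m)$ is the free unstable algebra on $\iota$. For $m=0$ it is $\FF_2[\iota]/(\iota^2+\iota)$. For $m\geq1$ it is polynomial on the \emph{Serre generators}
\[
\Sq_{i_1}\cdots\Sq_{i_k}\iota,\qquad k\geq 0,\quad 0<i_1\leq\dots\leq i_k<m.
\]
These are the admissible monomials of excess less than $m$, written with lower indices.

\subsection*{The division functor}

This material is standard; compare \cite[Section 2]{LW26}. The functor $L_n$ is the left adjoint of $(-)\otimes H^*(S^n)$ on unstable algebras \cite[Proposition 3.8.2]{Sch94}. Write the unit $A\to L_n(A)\otimes H^*(S^n)$ as
\[
a\mapsto a+da\cdot y .
\]
The subalgebra generated by the classes $a$ and $da$ is closed under Steenrod squares, and the unit factors through it, so it is all of $L_n(A)$. Hence $L_n(A)$ is spanned by the products $a\,da_1\cdots da_k$ with $k\geq0$.

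Let $y'$ generate a second copy of $H^*(S^n)$. Since $y\mapsto y+y'$ is a map of unstable algebras, so is $a\mapsto (a+da\cdot y)+da\cdot y'$. Its adjoint is a map of unstable algebras
\[
\sigma\colon L_n(A)\to L_n(A)\otimes H^*(S^n),\qquad \sigma(a)=a+da\cdot y,\quad \sigma(da)=da .
\]
This is the identity modulo $y$, so the formula
\[
\sigma(x)=x+dx\cdot y
\]
extends $d$ to a natural derivation of $L_n(A)$ that commutes with every $\Sq^k$. We have $d(a\,da_1\cdots da_k)=da\,da_1\cdots da_k$, so $d^2=0$. In lower indices,
\begin{equation}\label{eq:dSq}
d\,\Sq_ia=\Sq_{i-n}\,da .
\end{equation}
It follows that the classes
\[
\Phi_i(a)=\Sq_ia\quad(0\leq i<n),\qquad \Phi_n(a)=\Sq_na+a\,da
\]
are $d$-cycles.

\begin{lemma}\label{lem:fiber}
For a GEM $Z$, the map $L_n(H^*(Z))\to H^*(X)$ adjoint to $\ev^*$ is an isomorphism. If $Z=K_m$, then $X\simeq K_m\times K_{m-n}$, with fundamental classes $\iota$ and $d\iota$.
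\end{lemma}

\begin{proof}
The second claim holds because, naturally in a CW complex $T$,
\[
[T,K_m^{S^n}]=H^m(T\times S^n)=H^m(T)\times H^{m-n}(T).
\]
Likewise, maps from $L_n(H^*(K_m))$ to an unstable algebra $B$ correspond to elements of $(B\otimes H^*(S^n))^m=B^m\times B^{m-n}$. So for $Z=K_m$, both sides are the free unstable algebra on $\iota$ and $d\iota$, where $d\iota$ is omitted if $m<n$. For a product of $K_m$'s, both sides are the corresponding tensor product. On the left this is because $L_n$ preserves coproducts. On the right it is the K\"unneth theorem, since only finitely many factors matter in each degree.
\end{proof}

\subsection*{Restriction to constant maps}

For a GEM $Z$, put $A=H^*(Z)$ and $L=L_n(A)=H^*(X)$. Since $\ev\circ(c\times 1)$ is the projection $Z\times S^n\to Z$, we have $c^*a=a$ and $c^*da=0$. Thus
\[
c^*\colon (L,d)\to (A,0)
\]
is a map of differential algebras. Only part (1) of the next lemma is needed for Theorem~A.

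\begin{lemma}\label{lem:key}
Let $Z$ be a GEM.
\begin{enumerate}
\item The map $c^*\colon H(L,d)\to A$ is injective.
\item The algebra $H(L,d)$ is generated by the classes $\Phi_i(a)$, for $a\in A$ and $0\leq i\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the K\"unneth theorem both statements pass to tensor products, so we may take $Z=K_m$.

Suppose $m>n$. Call a Serre generator of $A$ \emph{high} if all its indices exceed $n$; this includes $\iota$. By \eqref{eq:dSq}, $d$ maps the high generators bijectively to the Serre generators of $H^*(K_{m-n})$. Every other Serre generator of $A$ has the form $\Sq_ia$ with $0<i\leq n$. As a polynomial generator of $L=A\otimes H^*(K_{m-n})$ it may be replaced by $\Phi_i(a)$, since the two agree modulo decomposables. This exhibits $c^*$ as a tensor product of maps of differential algebras of two kinds:
\[
\FF_2[x,dx]\longrightarrow\FF_2[x]\quad (x\text{ high}),\qquad\qquad
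\FF_2[\Phi_i(a)]\xrightarrow{\ \cong\ }\FF_2[\Sq_ia].
\]
In the second kind the differential is zero. In the first, $d(x^k(dx)^l)=kx^{k-1}(dx)^{l+1}$, so the cohomology is $\FF_2[x^2]=\FF_2[\Phi_0(x)]$, which injects into $\FF_2[x]$. Both statements follow.

Suppose $m\leq n$. Then $u=d\iota$ is idempotent (it is zero if $m<n$), and $c^*$ is surjective with kernel $uL$. This kernel is acyclic, because $d(\iota z)+\iota\,dz=uz=z$ for $z\in uL$. So $c^*\colon H(L,d)\to A$ is an isomorphism. It sends $\Phi_i(a)$ to $\Sq_ia$. These classes generate $A$, since they include $\iota=\Sq_m\iota$ and all other Serre generators.
\end{proof}

\section{The spectral sequence}\label{sec:ss}

We now prove Theorems A and B. Put
\[
G=\SO(n+1),\qquad R=H^*(BG)=\FF_2[w_2,\dots,w_{n+1}],\qquad e=w_{n+1}.
\]
For a $G$-space $T$, let $E_r(T)$ be the Serre spectral sequence of $T\to T_{hG}\to BG$. It is multiplicative and natural in $T$, and $E_2(T)=H^*(T)\otimes R$. The elements of $R$, and the classes in $H^*(T)$ that extend to $T_{hG}$, are permanent cycles.

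Two cases are known from the start. The action on $Z$ is trivial, so $E_r(Z)$ has no nonzero differentials. In $E_r(S^n)$ the only nonzero differential is $d_{n+1}$, and $d_{n+1}y$ is the mod $2$ Euler class $e$.

Let $G$ act diagonally on $X\times S^n$, so that $p$, $c$ and $\ev$ are equivariant. Then $p$ induces a sphere bundle $(X\times S^n)_{hG}\to X_{hG}$, and $\ev$ induces a map $\overline{\ev}\colon(X\times S^n)_{hG}\to Z$. Let $p_!$ be integration along the fiber of this bundle, that is, the map of degree $-n$ in its Gysin sequence. Integration commutes with pullback of bundles, and for a trivial bundle it takes the coefficient of $y$. Therefore the class
\begin{equation}\label{eq:delta}
\delta(a)=p_!\,\overline{\ev}^*a\in H^{|a|-n}(X_{hG})
\qquad\text{satisfies}\qquad q^*\delta(a)=da .
\end{equation}
The definition of $\delta$ makes sense, and is natural, for every space $Z$.

\begin{proposition}\label{prop:first}
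Let $Z$ be a GEM.
\begin{enumerate}
\item In $E_r(X\times S^n)$ we have $d_r=0$ for $r\neq n+1$, and the image of $d_{n+1}$ consists of multiples of $e$.
\item In $E_r(X)$ we have $d_r=0$ for $2\leq r\leq n$, and $d_{n+1}(x\otimes\mu)=dx\otimes e\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
View $\sigma$ as a ring map $L\to H^*(X\times S^n)$. The classes $\sigma(a)$ and $\sigma(da)$ extend to $(X\times S^n)_{hG}$, as $\overline{\ev}^*a$ and $p^*\delta(a)$. Hence every $\sigma(x)$ extends, and is a permanent cycle. Using the projection to $S^n$, we get a map of spectral sequences
\[
L\otimes E_r(S^n)\to E_r(X\times S^n),\qquad x\otimes z\mapsto\sigma(x)z,
\]
where the source has differentials $1\otimes d_r$. On $E_2$ it is the $R$-linear map $x+x'y\mapsto x+(dx+x')y$, which is bijective. So it is an isomorphism on every page, and (1) follows.

For $x\in L$ we have $p^*x=\sigma(x)+\sigma(dx)y$, and so
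\[
d_{n+1}(p^*x)=\sigma(dx)\otimes e=p^*(dx\otimes e).
\]
Now $p^*$ is injective on $E_2$. By (1) and induction on $r$, the differentials $d_r$ of $E_r(X)$ vanish for $r\leq n$, and $p^*$ is still injective on $E_{n+1}$. This gives (2).
\end{proof}

\begin{proposition}\label{prop:detect}
For a GEM $Z$, the map
\[
(p^*,c^*)\colon E_{n+2}(X)\to E_{n+2}(X\times S^n)\times E_{n+2}(Z)
\]
is injective.
\end{proposition}

\begin{proof}
Represent an element of the kernel by a $d_{n+1}$-cycle $z=\sum_\mu x_\mu\otimes\mu$, where $\mu$ runs over the monomials in the $w_i$. Since $\sum_\mu dx_\mu\otimes e\mu=0$, each $x_\mu$ is a $d$-cycle. Since $c^*z=0$ in $E_{n+2}(Z)=A\otimes R$, each $c^*x_\mu$ is zero. By Lemma~\ref{lem:key}(1) we can write $x_\mu=dx'_\mu$. Since $p^*z$ is a boundary, Proposition~\ref{prop:first}(1) shows that $x_\mu=0$ unless $e$ divides $\mu$. Therefore
\[
z=d_{n+1}\Bigl(\sum_{e\mid\mu}x'_\mu\otimes\mu/e\Bigr).\qedhere
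\]
\end{proof}

In terms of the spectral sequence, Theorem A takes the following form.

\begin{theorem}[Theorem A]\label{thm:main}
For a GEM $Z$, we have $E_\infty(X)=E_{n+2}(X)=H(L\otimes R,D)$, naturally in $Z$.
\end{theorem}

\begin{proof}
The second equality is Proposition~\ref{prop:first}(2). For $r\geq n+2$, the differential $d_r$ vanishes on $E_r(X\times S^n)\times E_r(Z)$. So if $(p^*,c^*)$ is injective on $E_r(X)$, then $d_r$ vanishes on $E_r(X)$, and $(p^*,c^*)$ is injective on $E_{r+1}(X)$. Proposition~\ref{prop:detect} starts this induction, which proves the first equality.

The Serre filtration is multiplicative, with associated graded algebra $E_\infty(X)$. Both it and the identification $E_2(X)=L_n(H^*(Z))\otimes R$ are natural for all maps between GEMs.
\end{proof}

\begin{remark}
The filtrations are finite in each degree, and $(X\times S^n)_{hG}\simeq X_{h\SO(n)}$. So the proof also shows that for a GEM $Z$, restriction is an injective ring map
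\[
H^*(Z^{S^n}_{h\SO(n+1)})\to H^*(Z^{S^n}_{h\SO(n)})\times H^*(Z\times B\SO(n+1)).
\]
\end{remark}

\begin{proof}[Proof of Theorem B]
The operation $\delta$ is given by \eqref{eq:delta}. By Theorem~\ref{thm:main}, for a GEM the image of $q^*$ is $E_\infty^{0,*}(X)=\ker d$. So for each $i$ and $j$ we can choose a class
\[
\phi_{i,j}\in H^{2j-i}\bigl((K_j^{S^n})_{hG}\bigr)\qquad\text{with}\qquad q^*\phi_{i,j}=\Phi_i(\iota).
\]
For any space $Z$, a class $a\in H^j(Z)$ is a map $Z\to K_j$ in the homotopy category. Define $\phi_i(a)$ to be the pullback of $\phi_{i,j}$ along the induced map $Z^{S^n}_{hG}\to(K_j^{S^n})_{hG}$. This is natural in $Z$, and $q^*\phi_i(a)=\Phi_i(a)$ by naturality of $\Phi_i$.

Now let $Z$ be a GEM. The image of $d$ is spanned by products of classes $da$. So by Lemma~\ref{lem:key}(2), the classes $da$ and $\Phi_i(a)$ generate the algebra $\ker d$. As $e$ is not a zero divisor, $\ker D=\ker d\otimes R$, and $E_\infty(X)$ is a quotient of this algebra. Thus the images of the classes $\delta(a)$, $\phi_i(a)$ and $w_k$ generate $\gr H^*(X_{hG})$. The filtration is finite in each degree, so these classes generate $H^*(X_{hG})$.
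\end{proof}

\section{Other representations}\label{sec:reps}

Finally, let $G$ be a compact Lie group acting on $S^n=S(V)$ through a homomorphism $G\to\Or(n+1)$. Put $R=H^*(BG)$ and $e=w_{n+1}(V)$. There are two new points to address: $BG$ need not be simply connected, and $e$ may be a zero divisor.

\begin{proof}[Proof of Theorem A$'$]
Formula \eqref{eq:delta} is unchanged, so the classes $\sigma(x)$ still extend to $(X\times S^n)_{hG}$. They are therefore fixed by $\pi_1(BG)$, as is $y$. Together with $y$ they generate $H^*(X\times S^n)$, so $\pi_1(BG)$ acts trivially on this ring and on its subring $L$. The $E_2$-terms are thus tensor products as before, and Proposition~\ref{prop:first} holds with the same proof. It remains to show that the $d_{n+1}$-cycles of $E_{n+1}(X)$, which form the subspace
\[
\ker(d\otimes e)=\ker d\otimes R+L\otimes\Ann(e),
\]
are permanent cycles.

For $\Or(n+1)$ with its standard representation, $R=\FF_2[w_1,\dots,w_{n+1}]$, and the proofs of Proposition~\ref{prop:detect} and Theorem~\ref{thm:main} apply as written. So every element of $\ker d$ extends to $X_{h\Or(n+1)}$, and hence to $X_{hG}$. This deals with $\ker d\otimes R$.

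Let $x\in L$ and $\mu\in\Ann(e)$. Then $y\otimes\mu$ is a permanent cycle in $E_r(S^n)$, so $\sigma(x)y\otimes\mu=xy\otimes\mu$ is one in $E_r(X\times S^n)$. Integration $p_!$ is defined on the cohomology of pairs, and commutes with restrictions and coboundaries. Applied over the skeleta of $BG$, it gives a map of spectral sequences
\[
E_r^{s,t}(X\times S^n)\to E_r^{s,t-n}(X).
\]
The bundles are trivial over each cell of $BG$, so on $E_1$ and $E_2$ this map takes the coefficient of $y$. It sends $xy\otimes\mu$ to $x\otimes\mu$, which is therefore a permanent cycle.
\end{proof}

\end{document}
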